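\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[A short proof of propagation of chaos]{A short proof of propagation of chaos for Cucker--Smale systems with heavy tail kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{92D25, 35Q35}
\keywords{Cucker--Smale, flocking, propagation of chaos, mean-field limit}

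\begin{abstract}
We give a short, self-contained proof of the estimate of Nguyen and Shvydkoy
\[
\cW_2(f^{(k)}_t,f_t^{\otimes k})\le C\,t\sqrt{k/N}
\]
for the marginals of the Cucker--Smale system with a heavy tail kernel. The proof needs no flocking of the particle system and closes with one scalar linear differential inequality. The estimate was originally stated with $\min\{1,t/\sqrt N\}$ in place of $t/\sqrt N$. We show that the cap at $1$ is false for every initial density, and that it becomes true once the random drift of the center of mass is subtracted.

For sectorial solutions with Rayleigh friction and self-propulsion, a change of variables replaces the Grassmannian reduction. The same argument then applies and gives linear, rather than quadratic, growth in time.
\end{abstract}

\maketitle

\section{Background and main results}

A basic task in the study of collective behavior is to determine how well, and for how long, a kinetic equation describes a large but finite population. We consider it for the alignment system of Cucker and Smale \cite{CS},
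\begin{equation}\label{e:CS}
\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i),\qquad (x_i,v_i)\in\R^{2n}.
\end{equation}
The kernel $\phi(x)=\phi(|x|)\ge0$ is non-increasing in $|x|$ and locally Lipschitz. The kinetic counterpart of \eqref{e:CS}, introduced by Ha and Tadmor \cite{HT} and justified by Ha and Liu \cite{HL}, is
\begin{equation}\label{e:VE}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot(fF(f))=0,\qquad F(f)(x,v)=\int\phi(x-y)(w-v)\dd f(y,w).
\end{equation}

Let the initial states $(x_i^0,v_i^0)$ be independent, with a common compactly supported law $f_0$. The joint law $f^N_t$ of the particles is then the solution of the Liouville equation of \eqref{e:CS} with datum $f_0^{\otimes N}$. We write $f^{(k)}_t$ for its marginal on the first $k$ particles. Propagation of chaos \cite{Sz} means that $f_t^{(k)}$ approaches $f_t^{\otimes k}$ as $N\to\infty$. For general kernels, Natalini and Paul \cite{NP} bounded the Wasserstein-2 distance between the two by $Ce^{ct}\sqrt{k/N}$.

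More can be expected under the heavy tail condition
\begin{equation}\label{e:ht}
\int_0^\infty\phi(r)\dd r=\infty,
\end{equation}
which makes $\phi$ positive and forces flocking. The following form of this fact goes back to \cite{HL,CFRT}. Its proof is included in Section \ref{s:free}.

\begin{proposition}\label{p:flock}
Assume \eqref{e:ht}. Given $d>0$, define $D$ by $\int_d^D\phi(r)\dd r=d$ and let $\delta=\phi(D)$. If $\mu_t$ solves \eqref{e:VE} and $\mu_0$ is a probability measure with $\diam\supp\mu_0\le d$, then
\[
|x-x'|\le D,\qquad |v-v'|\le de^{-\delta t}\qquad\text{for all }(x,v),(x',v')\in\supp\mu_t,\ t\ge0.
\]
\end{proposition}

Nguyen and Shvydkoy used flocking to reduce the exponential growth in \cite{NP} to linear growth. Their main result \cite[Theorem 1.2]{NS} is stated, for densities $f_0\in C^1_0$, as
\begin{equation}\label{e:NS}
\cW_2(f^{(k)}_t,f_t^{\otimes k})\le C\sqrt k\,\min\Big\{1,\frac t{\sqrt N}\Big\}.
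\end{equation}
This statement needs a correction, because the bound by $C\sqrt k$ is false. For $N=1$, for instance, the particle moves freely and $f^{(1)}_t$ spreads without bound, while $f_t$ keeps a bounded diameter. In \cite{NS} the cap is inferred from the bounded diameters of the two flocks, but these do not control the distance between the flocks. The other half of \eqref{e:NS} is true for all times, and our main purpose is to prove it simply.

\begin{theorem}\label{t:main}
Assume \eqref{e:ht}, and let $f_0$ be a probability measure with $\diam\supp f_0\le d$. There is a constant $C$, depending only on $d$ and $\phi$, such that for all $1\le k\le N$ and $t\ge0$,
\begin{equation}\label{e:main}
\cW_2(f^{(k)}_t,f_t^{\otimes k})\le C\sqrt k\,\frac t{\sqrt N}.
\end{equation}
\end{theorem}

The next statement settles the rest of \eqref{e:NS}. Put
\[
v_*=\int v\dd f_0,\qquad \varsigma^2=\int|v-v_*|^2\dd f_0,\qquad U=\frac1N\sum_{i=1}^Nv_i^0-v_*,
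\]
and let $\tilde f^{(k)}_t$ be the law of $(x_i(t)-tU,\,v_i(t))_{i\le k}$.

\begin{proposition}\label{p:cap}
In the setting of Theorem \ref{t:main},
\begin{align}
\cW_2(f^{(k)}_t,f_t^{\otimes k})&\ge\sqrt k\,\Big(\frac{\varsigma t}{\sqrt N}-d-D\Big),\label{e:lower}\\
\cW_2(\tilde f^{(k)}_t,f_t^{\otimes k})&\le C\sqrt k\,\frac{\min\{1,t\}}{\sqrt N}\le C\sqrt k\,\min\Big\{1,\frac t{\sqrt N}\Big\}.\label{e:drift}
\end{align}
\end{proposition}

Every density has $\varsigma>0$. So \eqref{e:NS} holds on a set of pairs $(t,N)$ if and only if $t/\sqrt N$ is bounded on that set, and \emph{Theorem \ref{t:main} contains every case in which \eqref{e:NS} is true}. Proposition \ref{p:cap} is not used in the proof of the theorem.

Let us compare our argument with the earlier ones. The proof in \cite{NS} uses flocking of both the particles and the kinetic solution. It derives a coupled system of inequalities for two energies, and solves it by means of an auxiliary weighted energy followed by a bootstrap. Gerber and Vaes \cite{GV} note the drift of the center of mass and prove a bound uniform in time after recentering; \eqref{e:drift} is a version of their theorem. They combine a finite-time estimate, decay of the kinetic solution, and the uniform stability theorem of Ha, Kim and Zhang \cite{HKZ}. Kldiashvili, Rossi and Trussardi \cite{KRT} prove a uniform bound in a moving frame for the Motsch--Tadmor model, using coupled weighted variances and a positive lower bound on the kernel.

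We keep the classical coupling \cite{Sz} and the sampling estimate used in \cite{NP,NS}. As in \cite{KRT}, we put the particle weights in the dissipative term and only kinetic velocities in the remainder. The simplification is that nothing more need be known about the particles. Whatever their positions, alignment does not increase the velocity error, and the position error is then at most $t$ times the accumulated remainder. This gives one linear inequality for one unknown, as in the classical treatment of $\ddot y=a(t)y$ with $\int t|a|\dd t<\infty$, see \cite{Be}. Particle flocking, the spectral gap, the stability theorem and the bootstrap all drop out.

We also treat the second model of \cite{NS}, which has Rayleigh friction and self-propulsion:
\begin{equation}\label{e:CSR}
\left\{\begin{aligned}
\dot x_i&=v_i,\\
\dot v_i&=\frac1N\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i)+\sigma v_i(\theta_i-|v_i|^p),\\
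\dot\theta_i&=\frac\kappa N\sum_{j=1}^N\phi(x_i-x_j)(\theta_j-\theta_i),
\end{aligned}\right.\qquad \sigma,p,\kappa>0.
\end{equation}
For sectorial data and $\phi(r)\ge\lambda(1+r^2)^{-\beta/2}$ with $\beta\le1$, a bound quadratic in time is derived in \cite{NS}, by extending the Grassmannian reduction of Lear, Reynolds and Shvydkoy \cite{LRS} to the kinetic equation. In Section \ref{s:forced} we replace that reduction with a change of variables, and obtain the linear bound \eqref{e:main} under \eqref{e:ht} alone.

\section{Propagation of chaos without forcing}\label{s:free}

We begin with the characteristics. For a probability measure $\mu_0$ with compact support $K$, label them by their initial points $\alpha\in K$:
\begin{equation}\label{e:char}
\dot x_\alpha=v_\alpha,\qquad \dot v_\alpha=\int_K\phi(x_\alpha-x_\gamma)(v_\gamma-v_\alpha)\dd\mu_0(\gamma).
\end{equation}
This is an ODE in $C(K;\R^{2n})$ whose right side is Lipschitz on bounded sets and grows at most linearly, so it has a unique global solution. The solution $\mu_t$ of \eqref{e:VE} is the push-forward of $\mu_0$ along it. If $\mu_0$ is an empirical measure, \eqref{e:char} is the system \eqref{e:CS}.

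We write $[y]=\max_{\alpha,\beta\in K}|y_\alpha-y_\beta|$. Differential inequalities for maxima and norms are meant almost everywhere in time. Recall that the maximum of a compact family of $C^1$ functions is locally Lipschitz. Where it is differentiable, its derivative equals that of any member attaining it, since their difference has a minimum there.

\begin{proof}[Proof of Proposition \ref{p:flock}]
Suppose that $\dot y_\alpha=\int a_{\alpha\gamma}(y_\gamma-y_\alpha)\dd\mu_0(\gamma)$ with $a_{\alpha\gamma}\ge m\ge0$. Write $[y]$ as the maximum of $\omega\cdot(y_\alpha-y_\beta)$ over $\alpha,\beta\in K$ and $|\omega|=1$. At a maximizer we have $\omega\cdot y_\beta\le\omega\cdot y_\gamma\le\omega\cdot y_\alpha$ for all $\gamma$, so
\begin{equation}\label{e:osc}
\ddt[y]\le m\int\omega\cdot(y_\gamma-y_\alpha)\dd\mu_0(\gamma)+m\int\omega\cdot(y_\beta-y_\gamma)\dd\mu_0(\gamma)=-m[y].
\end{equation}
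Thus $\ddt[v]\le-\phi([x])[v]$, while $\ddt[x]\le[v]$. Hence the Ha--Liu functional $[v]+\int_0^{[x]}\phi$ does not increase. It is initially at most $d+\int_0^d\phi=\int_0^D\phi$. Therefore $[x]\le D$, and then $[v]\le de^{-\delta t}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $(\bar x_i,\bar v_i)$ be the characteristic of $f$ issuing from $(x_i^0,v_i^0)$. These are independent with law $f_t$. Set
\[
\xi_i=x_i-\bar x_i,\qquad u_i=v_i-\bar v_i,\qquad \phi_{ij}=\phi(x_i-x_j),\qquad \bar\phi_{ij}=\phi(\bar x_i-\bar x_j),\qquad F_i=F(f_t)(\bar x_i,\bar v_i).
\]
For a random $N$-tuple $y$ let $\|y\|^2=\frac1N\sum_i\E|y_i|^2$. Our tuples are exchangeable, so $\|y\|^2=\E|y_i|^2$ for every $i$. In particular,
\begin{equation}\label{e:coupling}
\cW_2^2(f^{(k)}_t,f_t^{\otimes k})\le k\big(\|\xi\|^2+\|u\|^2\big).
\end{equation}

Subtracting the equations gives $\dot\xi_i=u_i$ and
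\begin{equation}\label{e:u}
\dot u_i=\frac1N\sum_j\phi_{ij}(u_j-u_i)+r_i,\qquad r_i=\frac1N\sum_j\phi_{ij}(\bar v_j-\bar v_i)-F_i,
\end{equation}
with zero initial data. Since $\phi_{ij}=\phi_{ji}\ge0$,
\begin{equation}\label{e:diss}
\sum_{i,j}\phi_{ij}\,u_i\cdot(u_j-u_i)=-\frac12\sum_{i,j}\phi_{ij}|u_i-u_j|^2\le0.
\end{equation}
So $\ddt\|u\|\le\|r\|$, and consequently
\begin{equation}\label{e:I}
\|u(t)\|\le I(t):=\int_0^t\|r(s)\|\dd s,\qquad \|\xi(t)\|\le tI(t).
\end{equation}

To estimate $r$, write
\[
r_i=\frac1N\sum_j(\phi_{ij}-\bar\phi_{ij})(\bar v_j-\bar v_i)+\frac1N\sum_j\big(\bar\phi_{ij}(\bar v_j-\bar v_i)-F_i\big).
\]
Proposition \ref{p:flock}, applied to $f$, gives $|\bar x_j-\bar x_i|\le D$ and $|\bar v_j-\bar v_i|\le de^{-\delta t}$. Let $L=\max\{\phi(0),\Lip(\phi|_{[0,D+1]})\}$. Then $|\phi_{ij}-\bar\phi_{ij}|\le L|\xi_i-\xi_j|$, as one sees by treating $|\xi_i-\xi_j|\le1$ and $|\xi_i-\xi_j|>1$ separately. So the first average has norm at most $2Lde^{-\delta t}\|\xi\|$.

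In the second average, condition on $(x_i^0,v_i^0)$. The terms with $j\ne i$ become independent and centered, and the term $j=i$ becomes the constant $-F_i$. The $N$ terms are therefore orthogonal in $L^2$, and each has norm at most $\phi(0)de^{-\delta t}$. Together with \eqref{e:I}, this yields
\begin{equation}\label{e:ODI}
\dot I=\|r\|\le de^{-\delta t}\Big(2Lt\,I+\frac{\phi(0)}{\sqrt N}\Big),\qquad I(0)=0.
\end{equation}
As $\int_0^\infty te^{-\delta t}\dd t=\delta^{-2}$, Gr\"onwall's lemma gives
\begin{equation}\label{e:Ibound}
I(t)\le\frac{C_0}{\sqrt N}\min\{t,\delta^{-1}\},\qquad C_0=d\,\phi(0)\,e^{2Ld/\delta^2}.
\end{equation}
By \eqref{e:coupling} and \eqref{e:I}, the estimate \eqref{e:main} holds with $C=C_0\sqrt{1+\delta^{-2}}$.
\end{proof}

\begin{remark}
The same proof gives \eqref{e:main} for any even, non-negative, bounded Lipschitz kernel, provided the velocity diameter $A(t)$ of $f_t$ satisfies $\int_0^\infty(1+t)A(t)\dd t<\infty$. One replaces $de^{-\delta t}$ with $A(t)$, which is at most $d$ by \eqref{e:osc}. The kernel may then have compact support, and the particles need not flock.
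\end{remark}

We now turn to the cap in \eqref{e:NS}. Write $y_c=\frac1N\sum_iy_i$ and $y_i^\circ=y_i-y_c$. By the symmetry of $\phi$, both systems conserve momentum:
\[
x_c(t)=\frac1N\sum_i(x_i^0+tv_i^0),\qquad \E\,\bar v_i(t)=v_*.
\]

\begin{proof}[Proof of Proposition \ref{p:cap}]
Fix a point $z$ of the spatial support of $f_t$. By exchangeability and the triangle inequality,
\[
\|x_i-z\|_{L^2}\ge\|x_c-z\|_{L^2}\ge(\Var x_c)^{1/2}=\Big(\frac{\Var(x_1^0+tv_1^0)}N\Big)^{1/2}\ge\frac{\varsigma t-d}{\sqrt N}.
\]
Under $f_t^{\otimes k}$ all positions lie within $D$ of $z$. In any coupling, each of the $k$ pairs of positions is thus at $L^2$ distance at least $\varsigma t/\sqrt N-d-D$. This proves \eqref{e:lower}.

For \eqref{e:drift}, apply Proposition \ref{p:flock} to the empirical measure to get $\phi_{ij}\ge\delta$. Multiplying \eqref{e:u} by $u_i^\circ$ and symmetrizing as in \eqref{e:diss}, we find $\ddt\|u^\circ\|\le-\delta\|u^\circ\|+\|r\|$. Hence
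\[
\|\xi^\circ(t)\|\le\int_0^t\|u^\circ\|\dd s\le I(t)/\delta.
\]
Moreover,
\[
\xi_c-tU=\frac1N\sum_j\int_0^t(v_*-\bar v_j)\dd s
\]
is an average of independent centered variables bounded by $d\min\{t,\delta^{-1}\}$. By \eqref{e:Ibound}, both $u_i$ and $\xi_i-tU=\xi_i^\circ+(\xi_c-tU)$ have $L^2$ norm at most $C\min\{1,t\}/\sqrt N$. We conclude as in \eqref{e:coupling}.
\end{proof}

\section{Propagation of chaos with friction and self-propulsion}\label{s:forced}

The kinetic equation associated with \eqref{e:CSR} is
\begin{equation}\label{e:VER}
\partial_tf+v\cdot\nabla_xf+\nabla_v\cdot\big(f\,(F(f)+\sigma v(\theta-|v|^p))\big)+\partial_\theta(f\,\Theta(f))=0,
\end{equation}
where $\Theta(f)=\kappa\int\phi(x-y)(\eta-\theta)\dd f(y,w,\eta)$. A probability measure $f_0$ is \emph{sectorial} if its support is a compact subset of $\{v\cdot\nu>0,\ \theta>0\}$ for some unit vector $\nu$. Fix such an $f_0$. In this section positive constants depend only on $\supp f_0$, $\phi$, $\sigma$, $p$ and $\kappa$.

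\subsection{Projective reduction for the kinetic equation}

A force parallel to $v$ drops out of the equation for the direction of $v$, as observed in \cite{LRS}. We describe the direction by its gnomonic projection, setting
\[
q=\frac v{v\cdot\nu},\qquad \ell=\log(v\cdot\nu),\qquad\text{so that}\quad v=e^\ell q,\quad q\cdot\nu=1,\quad |q|\ge1.
\]
Related rescalings, which produce consensus weights containing ratios of magnitudes, are used for synchronization on spheres, see \cite{TMBG}.

Let $\mu_0$ be any probability measure supported in $\supp f_0$. We have $\dot q=e^{-\ell}(\dot v-(\dot v\cdot\nu)q)$, and the map $w\mapsto w-(w\cdot\nu)q_\alpha$ sends $v_\alpha$ to $0$ and $v_\gamma$ to $e^{\ell_\gamma}(q_\gamma-q_\alpha)$. The characteristic system therefore consists of $\dot x_\alpha=e^{\ell_\alpha}q_\alpha$ and
\begin{equation}\label{e:proj}
\begin{aligned}
\dot q_\alpha&=\int\phi(x_\alpha-x_\gamma)\,e^{\ell_\gamma-\ell_\alpha}(q_\gamma-q_\alpha)\dd\mu_0(\gamma),\\
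\dot\theta_\alpha&=\int\phi(x_\alpha-x_\gamma)\,\kappa\,(\theta_\gamma-\theta_\alpha)\dd\mu_0(\gamma),\\
\dot\ell_\alpha&=\int\phi(x_\alpha-x_\gamma)\,(e^{\ell_\gamma-\ell_\alpha}-1)\dd\mu_0(\gamma)+g_\alpha,\qquad g=\sigma(\theta-e^{p\ell}|q|^p).
\end{aligned}
\end{equation}
Apart from $g$, each $y\in\{q,\theta,\ell\}$ obeys an alignment equation with weights $\phi(x_\alpha-x_\gamma)\,b_y(\ell_\gamma-\ell_\alpha)$. The functions
\[
b_q(s)=e^s,\qquad b_\theta(s)=\kappa,\qquad b_\ell(s)=(e^s-1)/s
\]
are smooth and positive.

Choose a set
\[
\cB=\{q\cdot\nu=1,\ |q|\le Q,\ 0<\theta_-\le\theta\le\theta_+,\ \ell_-\le\ell\le\ell_+\}
\]
containing the initial values, with $e^{p\ell_-}Q^p\le\theta_-$ and $e^{p\ell_+}\ge\theta_+$. Evaluating \eqref{e:proj} at extremal labels shows that the bounds on $q$ and $\theta$ persist. So do those on $\ell$, because $g\le0$ for $\ell\ge\ell_+$ and $g\ge0$ for $\ell\le\ell_-$. Thus the solution stays in $\cB$ and is global. On $\cB$ we have $c\le b_y\le C$, the functions $v$ and $g$ are Lipschitz, and $\partial_\ell g\le-c$. In particular, for any two points of $\cB$,
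\begin{equation}\label{e:g}
g-g'\le-c(\ell-\ell')+C\big(|q-q'|+|\theta-\theta'|\big)\qquad\text{if }\ell\ge\ell'.
\end{equation}

\begin{proposition}\label{p:flockR}
Assume \eqref{e:ht}. There are constants $C,D,\delta>0$ such that, for every probability measure $\mu_0$ supported in $\supp f_0$,
\[
[x]\le D,\qquad [q]+[\theta]+[\ell]\le Ce^{-\delta t}.
\]
\end{proposition}

\begin{proof}
Let $B=[q]+[\theta]$. By \eqref{e:osc} and \eqref{e:g},
\[
\dot B\le-c\,\phi([x])B,\qquad \ddt[\ell]\le-c[\ell]+CB,\qquad \ddt[x]\le[v]\le C([\ell]+B).
\]
Then $R=[x]+(C/c)[\ell]$ satisfies $\dot R\le C'B$ and $\dot B\le-c\,\phi(R)B$. So $C'B+c\int_0^R\phi$ does not increase, and \eqref{e:ht} gives $R\le D$. The first inequality now makes $B$ decay exponentially, and the second does the same for $[\ell]$.
\end{proof}

\subsection{Propagation of chaos}

Let $f^{(k)}_t$ now denote the marginals of \eqref{e:CSR} with initial law $f_0^{\otimes N}$.

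\begin{theorem}\label{t:forced}
Assume \eqref{e:ht}, let $f_0$ be sectorial, and let $f$ solve \eqref{e:VER}. Then for all $1\le k\le N$ and $t\ge0$,
\[
\cW_2(f^{(k)}_t,f_t^{\otimes k})\le C\sqrt k\,\frac t{\sqrt N}.
\]
\end{theorem}

\begin{proof}
Couple the particles with the characteristics of $f$ as before, and write $\Delta y_i=y_i-\bar y_i$. Proposition \ref{p:flockR} applies to both. For $y\in\{q,\theta,\ell\}$ put $a_{ij}=\phi_{ij}b_y(\ell_j-\ell_i)$ and $\bar a_{ij}=\bar\phi_{ij}b_y(\bar\ell_j-\bar\ell_i)$. Let $F_i^y$ be the integral in \eqref{e:proj} evaluated along the $i$-th characteristic of $f$. Then
\[
\ddt\Delta y_i=\frac{b_y(0)}N\sum_j\phi_{ij}(\Delta y_j-\Delta y_i)+r_i^y+\mathbf 1_{\{y=\ell\}}(g_i-\bar g_i),
\]
where
\[
r_i^y=\frac1N\sum_j\Big\{\big(a_{ij}-b_y(0)\phi_{ij}\big)(\Delta y_j-\Delta y_i)+(a_{ij}-\bar a_{ij})(\bar y_j-\bar y_i)+\big(\bar a_{ij}(\bar y_j-\bar y_i)-F_i^y\big)\Big\}.
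\]
In the first term, $|a_{ij}-b_y(0)\phi_{ij}|\le C|\ell_j-\ell_i|\le Ce^{-\delta t}$. The other two are estimated as in Section \ref{s:free}, by the Lipschitz bound and by orthogonality, using $[\bar y]\le Ce^{-\delta t}$. Hence
\begin{equation}\label{e:rR}
\|r^y\|\le Ce^{-\delta t}\big(\|\Delta y\|+\|\Delta x\|+\|\Delta\ell\|+N^{-1/2}\big).
\end{equation}

Let $I(t)=\int_0^t(\|r^q\|+\|r^\theta\|+\|r^\ell\|)\dd s$. By \eqref{e:diss}, $\|\Delta q\|+\|\Delta\theta\|\le I$. By \eqref{e:diss} and \eqref{e:g},
\[
\ddt\|\Delta\ell\|\le-c\|\Delta\ell\|+CI+\|r^\ell\|.
\]
Since $I$ is non-decreasing, this gives $\|\Delta\ell\|\le CI$. It follows that $\|\Delta v\|\le CI$ and $\|\Delta x\|\le CtI$. Now \eqref{e:rR} becomes
\[
\dot I\le Ce^{-\delta t}\big((1+t)I+N^{-1/2}\big),\qquad I(0)=0,
\]
and therefore $I\le C\min\{1,t\}/\sqrt N$. Finally, $\cW_2(f^{(k)}_t,f_t^{\otimes k})\le C\sqrt k\,(1+t)I\le Ct\sqrt{k/N}$.
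\end{proof}

\begin{remark}
The bound stated for this model in \cite[Section 3.2]{NS} is $C\sqrt k\min\{1,t^2/\sqrt N\}$. Theorem \ref{t:forced} implies it for $1\le t\le\sqrt N$. If $f_0$ is a density, that bound fails for $k=1$ and each fixed $N$, both as $t\to0$ and as $t\to\infty$.

At $t=0$, the derivative of $\int\theta^2\dd f_t$ is $-\Lambda$, where $\Lambda=\kappa\iint\phi(x-x')|\theta-\theta'|^2\dd f_0\dd f_0'>0$. The derivative of $\int\theta^2\dd f_t^{(1)}$ is $-(1-1/N)\Lambda$. Since $\theta^2$ is Lipschitz on $\cB$, the distance is at least $ct/N$ for small $t$, which is not $O(t^2)$.

As $t\to\infty$, Proposition \ref{p:flockR} and \eqref{e:proj} show that $q_1$ converges to some $q_\infty$ and that $\theta_1$ converges to the conserved mean $\theta_\infty=\frac1N\sum_i\theta_i^0$. Moreover $\dot\ell_1=\sigma(\theta_\infty-e^{p\ell_1}|q_\infty|^p)+O(e^{-\delta t})$. So $v_1$ tends to a vector of length $\theta_\infty^{1/p}$, and this length is not deterministic. Thus $\Var x_1(t)\to\infty$ while $f_t$ has bounded diameter, and the distance is unbounded.
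\end{remark}

\end{document}
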